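\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}\def\E{\mathbb E}
\def\e{\varepsilon}\def\cH{\mathcal H}\def\cN{\mathcal N}\def\one{\mathbf 1}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\tr}{tr}

\title[NLS with white noise and unprepared data]{Global dynamics of the $2d$ NLS with white noise potential and unprepared initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the defocusing NLS on $\T^2$ with a white noise potential and nonlinearity $u|u|^p$, $p\ge2$. For every datum in $H^s$, $s>1-\frac2{3p}$, the solutions with smoothed potential converge almost surely and globally in time, up to a phase. No preparation of the datum is required. Locally in time the same holds in the whole subcritical range $s>1-\frac2p$. We also show that the Anderson Hamiltonian satisfies Bourgain's Strichartz estimates, with an arbitrarily small loss in $L^4$.
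\end{abstract}

\maketitle

\section{Introduction}
This paper is about the class of data for which one can solve
\begin{equation}\label{NLS}
i\partial_tu=\Delta u+\xi u-u|u|^p,\qquad u(0)=u_0,\qquad (t,x)\in\R\times\T^2 .
\end{equation}
Here $p\ge2$ is real and $\xi=\sum_{n\in\Z^2\setminus\{0\}}g_n(\omega)e^{in\cdot x}$, where the $g_n$ are standard complex Gaussians, independent apart from the relation $g_{-n}=\overline{g_n}$. Fix a real $\chi\in C_c^\infty(\{|x|<1/2\})$ with integral one. For $\e\in(0,1)$ set
\[
\xi_\e=\e^{-2}\chi(\cdot/\e)*\xi,\quad Y_\e=\Delta^{-1}\xi_\e,\quad Y=Y_0=\Delta^{-1}\xi,\quad C_\e=\E|\nabla Y_\e|^2 ,
\]
and consider
\begin{equation}\label{reg}
i\partial_tu_\e=\Delta u_\e+\xi_\e u_\e-u_\e|u_\e|^p,\qquad u_\e(0)=u_0 .
\end{equation}

Tzvetkov and Visciglia \cite{TV2}, extending \cite{DW,TV1}, proved global convergence as $\e\to0$ under two conditions: $e^Yu_0\in H^2$, and the datum in \eqref{reg} is replaced by $e^{Y-Y_\e}u_0$. Since $Y$ is not $H^1$ on any open set, the first condition excludes all nonzero smooth data. They asked in \cite[Section 1.1]{TV1} whether the preparation of the data can be removed. Our main result shows that it can, for every $p$.

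\begin{theorem}\label{thm1}
There is an event $\Sigma$ of probability one such that the following holds for all $\omega\in\Sigma$, $p\ge2$, $1-\frac2p<s<1$ and $u_0\in H^s$. There are an open interval $I\ni0$ and $u\in C(I;H^s)$ such that, on every compact interval $J\subset I$, the solution of \eqref{reg} exists for small $\e$ and\footnote{With the signs in \eqref{reg} the phase is $e^{iC_\e t}$. It is printed with the opposite sign in \cite{TV1,TV2}.}
\[
\sup_{t\in J}\|e^{iC_\e t}u_\e(t)-u(t)\|_{H^s}\longrightarrow0\qquad(\e\to0).
\]
If $s>1-\frac2{3p}$, in particular if $u_0\in H^1$, one can take $I=\R$.
\end{theorem}

The closest results use the self-adjoint realization of $\Delta+\xi$, as in \cite{GUZ}. Mouzard and Zachhuber \cite{MZ1} (for $p=2$, on surfaces) and Zachhuber \cite{Z} (for even $p$, on $\T^2$) proved local well-posedness for $s>1-\frac1p$. They obtained global well-posedness in the energy space $e^{-Y}H^1$. The analogous results on $\R^2$ are in \cite{MZ2}. The energy space still contains no nonzero smooth function, and we know of no earlier global result below it.

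The local threshold $1-\frac2p$ in Theorem \ref{thm1} is the scaling exponent. We do not claim that the global threshold is optimal, and we leave global existence open for $1-\frac2p<s\le1-\frac2{3p}$. For $p=2$ and no potential it is known for all $s>0$ \cite{HK}.

In Section \ref{s:pre} we recall the definition of self-adjoint operators $A_\e\ge1$, $\e\in[0,1)$, such that $A_\e=-\Delta-\xi_\e+C_\e+K$ for $\e>0$, with a constant $K=K(\omega)$. The function $u_\e$ solves \eqref{reg} if and only if $e^{-i(C_\e+K)t}u_\e(-t)$ solves
\begin{equation}\label{eq}
i\partial_tu=A_\e u+F(u),\qquad u(0)=u_0,\qquad F(u)=u|u|^p .
\end{equation}
By an \emph{$H^s$ solution} of \eqref{eq} on $I$ we mean a function with $e^{Y_\e}u\in C(I;H^s)$ and $u\in L^m_{\rm loc}(I;L^m)$ for some $m>2p$, which satisfies Duhamel's formula in $H^{-1/2}$. The $L^m$ condition is automatic when $s>1-\frac1p$. Theorem \ref{thm1} is a consequence of the following statement.

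\begin{theorem}\label{thm2}
Let $\omega\in\Sigma$, $p\ge2$, $1-\frac2p<s<2$, $\e\in[0,1)$ and $e^{Y_\e}u_0\in H^s$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq} has a unique maximal $H^s$ solution $u$, defined on an open interval $I\ni 0$.
\item[(ii)] Let $\e_n\to\e$ and $e^{Y_{\e_n}}u_{0,n}\to e^{Y_\e}u_0$ in $H^s$. For every compact interval $J\subset I$, the corresponding solutions $u_n$ exist on $J$ for large $n$, and $e^{Y_{\e_n}}u_n\to e^{Y_\e}u$ in $C(J;H^s)$.
\item[(iii)] If $s>1-\frac2{3p}$, then $I=\R$. If in addition $s<1$, then $\|u(t)\|_{H^s}\le C\langle t\rangle^a$ for every $a>\frac{2(1-s)}{2-3p(1-s)}$.
\end{enumerate}
\end{theorem}

Taking $u_{0,n}=e^{Y-Y_{\e_n}}u_0$ gives back the convergence of \cite{TV2}, now without loss of regularity between the datum and the solution. The first ingredient of the proof is the following estimate.

\begin{theorem}\label{thm3}
For $\omega\in\Sigma$, $4\le m<\infty$ and $\delta>0$ we have, uniformly in $\e\in[0,1)$,
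\[
\|e^{-itA_\e}f\|_{L^m([0,1]\times\T^2)}\le C\|f\|_{H^{1-\frac4m+\delta}} .
\]
\end{theorem}

These are Bourgain's exponents for the Laplacian \cite{Bo}. The best previous bound had $1-\frac3m+\delta$, and whether it can be lowered is asked in the revised version of \cite{Z}. Rather than using only the regularity of the noise, we estimate it as a random matrix near each energy level. The use of matrix concentration for random Schr\"odinger operators comes from Black, Drogin and Hern\'andez \cite{BDH}; see \cite{SSW} for earlier frequency localization results.

The second ingredient is an almost conservation law. It follows the $I$-method of \cite{CKSTT}, as suggested in \cite{TV1}, but it is built from the correlation $\langle u(t+h),u(t)\rangle$. The time derivative of this quantity does not contain $A_\e$, so no commutator with the noise appears. Measuring regularity in time instead of space goes back to Kato \cite{Ka} and Pecher \cite{Pe}.

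\medskip
\noindent{\bf Notations.} We write $\|\cdot\|$ for the norm of $L^2(\T^2)$ and for operator norms on it, and $\langle f,g\rangle=\int f\bar g$. Implicit constants may depend on $\omega$ and on exponents, but never on $\e$. We often write $A$ for $A_\e$. The letters $\Lambda,L,N$ denote dyadic numbers $\ge1$. We set $w^h(t)=w(t+h)$ and $\hat w(\tau)=\int e^{it\tau}w(t)\,dt$, so that $i\partial_t$ becomes $\tau$. A \emph{smooth solution} is a solution of \eqref{eq} with $\e>0$ and $u_0\in H^2$. It is classical that it is global and lies in $C(\R;H^2)\cap C^1(\R;L^2)$; see \cite{BGT} and \cite[Theorem 1.2]{TV2}.

\section{Preliminary facts}\label{s:pre}
Let $Z_\e=|\nabla Y_\e|^2-C_\e$. We quote \cite[Proposition 2.1]{TV1}, combined with the Sobolev embedding.

\begin{prop}\label{noise}
Almost surely there is a distribution $Z_0$ with the following property. For every $\alpha\in(0,1)$ there is $\kappa>0$ such that, for $\e\in[0,1)$,
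\[
\|Y_\e\|_{C^\alpha}+\|Z_\e\|_{C^{-\alpha}}\lesssim1,\qquad \|Y_\e-Y_0\|_{C^\alpha}+\|Z_\e-Z_0\|_{C^{-\alpha}}\lesssim\e^\kappa .
\]
\end{prop}

Note also that $\|\xi_\e\|_{L^\infty}\lesssim\e^{-2}$ and $C_\e\lesssim1+|\log\e|$. By the usual product rules, $e^{\pm Y_\e}$ is a bounded multiplier on $H^\beta$ for $|\beta|<1$, and $e^{-2Y_\e}Z_\e$ maps $H^\alpha$ to $H^{-\alpha}$ for $0<\alpha<1$. These operators converge in norm as $\e\to0$, at a rate $\e^\kappa$.

We use the transform of Hairer and Labb\'e \cite{HL} at the level of quadratic forms, as in \cite{MO}. Set
\[
B_\e v=-\dv(e^{-2Y_\e}\nabla v)+e^{-2Y_\e}(K-Z_\e)v .
\]
For large $K=K(\omega)$ we have $\langle B_\e v,v\rangle\sim\|v\|_{H^1}^2$ and $\langle B_\e v,v\rangle\ge\|e^{-Y_\e}v\|^2$. Let $A_\e\ge1$ be the self-adjoint operator defined by the form $\langle B_\e e^{Y_\e}f,e^{Y_\e}f\rangle$ on $e^{-Y_\e}H^1$. It commutes with complex conjugation. For $\e>0$ it equals $-\Delta-\xi_\e+C_\e+K$, because $\Delta Y_\e=\xi_\e$. Put $\|f\|_{\cH^s}=\|A_\e^{s/2}f\|$. Variants of the next proposition are known \cite{GUZ,MZ1}.

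\begin{prop}\label{norms}
For $-1<s<2$ we have $\|f\|_{\cH^s}\sim\|e^{Y_\e}f\|_{H^s}$. For $|s|<1$ we have $\|f\|_{\cH^s}\sim\|f\|_{H^s}$ and, for some $\kappa>0$,
\begin{equation}\label{res}
\|A_\e^{-1}-A_0^{-1}\|_{L^2\to H^s}\lesssim\e^\kappa .
\end{equation}
In particular $\|f\|_{C^{1/4}}\lesssim\|Af\|$, and $\|f\|_{L^\infty}\lesssim\|f\|_{\cH^s}$ for $s>1$.
\end{prop}

\begin{proof}
The cases $s=0,1$ hold by construction. Interpolation and duality give $|s|<1$. Estimate \eqref{res} follows from $A_\e^{-1}=e^{-Y_\e}B_\e^{-1}e^{-Y_\e}$ and $\|B_\e-B_0\|_{H^1\to H^{-1}}\lesssim\e^\kappa$.

Let $s=1+\beta$ with $0<\beta<1$, and $v=e^{Y_\e}f\in H^1$. Then
\[
\|f\|_{\cH^s}=\|Af\|_{\cH^{\beta-1}}\sim\|B_\e v\|_{H^{\beta-1}}\lesssim\|v\|_{H^s}.
\]
Conversely, with $g=\dv(e^{-2Y_\e}\nabla v)$, we have $\|v\|_{H^1}+\|g\|_{H^{\beta-1}}\lesssim\|B_\e v\|_{H^{\beta-1}}$. Take spatial differences in the definition of $g$ and test against $v(\cdot+y)-v$. For $\beta<\alpha<1$ this gives
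\[
\|\nabla v(\cdot+y)-\nabla v\|\lesssim|y|^\alpha\|\nabla v\|+\|g(\cdot+y)-g\|_{H^{-1}} .
\]
Squaring and integrating against $|y|^{-2-2\beta}dy$ on $|y|\le1$ bounds $\|v\|_{H^s}$.
\end{proof}

Let $S_\Lambda$ be smooth, even Littlewood--Paley projectors in \emph{time}. The symbol of $S_1$ is supported in $|\tau|\le2$, and that of $S_\Lambda$ in $\Lambda/2\le|\tau|\le2\Lambda$. For $\Lambda\ge2$, let $S_\Lambda^-$ be the part of $S_\Lambda$ with $\tau<0$. Set
\[
\|w\|_{\alpha,m}=\sup_\Lambda\Lambda^\alpha\|S_\Lambda w\|_{L^m(\R\times\T^2)} .
\]
We need three standard properties of these Besov norms. For $0<\alpha<1$,
\begin{equation}\label{B1}
\|w\|_{\alpha,m}\sim\|w\|_{L^m}+\sup_{h>0}h^{-\alpha}\|w^h-w\|_{L^m}.
\end{equation}
For $0<\theta<\alpha$ and $\frac1m=\frac1{m_1}+\frac1{m_2}\le1$,
\begin{equation}\label{B2}
\|vw\|_{-\theta,m}\lesssim\|v\|_{\alpha,m_1}\|w\|_{-\theta,m_2}.
\end{equation}
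For $0<\alpha'\le\alpha<1/m$ and an interval $J$ with $|J|\le1$,
\begin{equation}\label{B3}
\|\one_Jw\|_{\alpha',m}\lesssim|J|^{\alpha-\alpha'}\|w\|_{\alpha,m}.
\end{equation}
To see \eqref{B3}, sum the Bernstein bounds $\|\one_JS_\Lambda w\|_{L^m}\lesssim\min(1,\Lambda|J|)^{1/m}\|S_\Lambda w\|_{L^m}$ to get $\|\one_Jw\|_{L^m}\lesssim|J|^\alpha\|w\|_{\alpha,m}$, and then use \eqref{B1}.

\section{Dispersive bounds for $A_\e$}
We use the following bound \cite[Theorem 4.1]{Tr}. If $M_k$ are finitely many Hermitian $d\times d$ matrices and $\gamma_k$ are independent standard real Gaussians, then
\begin{equation}\label{tropp}
\mathbb P\Big(\Big\|\sum\gamma_kM_k\Big\|\ge t\Big)\le2d\exp\Big(-\frac{t^2}{2\|\sum M_k^2\|}\Big).
\end{equation}

\begin{lemma}\label{matrix}
Let $\delta\in(0,1)$ and $\beta\ge1$. Almost surely there is $\Lambda_0$ such that for all $\Lambda\ge\Lambda_0$, all integers $|j|\le\Lambda$ and all $\e\in[\Lambda^{-\beta},1)$,
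\[
\|D^{-1/2}\xi_\e D^{-1/2}\|\le\tfrac12,\qquad\text{where }D=|\Delta+j|+\Lambda^\delta .
\]
\end{lemma}

\begin{proof}
Let $P$ project on the frequencies $|k|\le R=\Lambda^{3\beta}$, and let $\Gamma=PD^{-1/2}$. A circle $|k|^2=l\le R^2$ contains $O(R^\eta)$ lattice points, for every $\eta>0$. Hence
\[
\tr\Gamma^2=\sum_{|k|\le R}\frac1{||k|^2-j|+\Lambda^\delta}\lesssim\Lambda^{\delta/2},\qquad\|\Gamma\|^2\le\Lambda^{-\delta}.
\]
The operator $\Gamma\xi\Gamma$ is a finite Gaussian series in the matrices $\sqrt2\,\Gamma\cos(n\cdot x)\Gamma$ and $\sqrt2\,\Gamma\sin(n\cdot x)\Gamma$, with $n$ in a half lattice. The sum of their squares is
\[
\Gamma\Big(\sum_{n\ne0}e^{in\cdot x}\Gamma^2e^{-in\cdot x}\Big)\Gamma\le(\tr\Gamma^2)\,\Gamma^2\le C\Lambda^{-\delta/2}.
\]
By \eqref{tropp}, the event $\|\Gamma\xi\Gamma\|\ge(4\|\chi\|_{L^1})^{-1}$ has probability at most $CR^2\exp(-c\Lambda^{\delta/2})$. This is summable over $j$ and $\Lambda$, so almost surely these events fail for all large $\Lambda$.

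Since $\Gamma$ commutes with translations, $\|\Gamma\xi_\e\Gamma\|\le\|\chi\|_{L^1}\|\Gamma\xi\Gamma\|\le\frac14$ for all $\e$ at once. Finally $\|(1-P)D^{-1/2}\|\lesssim R^{-1}$ and $\|\xi_\e\|_{L^\infty}\lesssim\Lambda^{2\beta}$, so removing $P$ costs $O(\Lambda^{-\beta})$.
\end{proof}

From now on $\Sigma$ is the event on which Proposition \ref{noise} holds and Lemma \ref{matrix} holds for all rational $\delta,\beta$. The rest of the paper is deterministic. The key estimate is the following.

\begin{prop}\label{key}
For $0\le b<\frac12$ and $\delta>0$ we have, uniformly in $\e\in[0,1)$ and $\tau\in\R$,
\[
\|\langle\Delta+\tau\rangle^bf\|\lesssim\langle\tau\rangle^\delta\|\langle A_\e-\tau\rangle^bf\| .
\]
\end{prop}

\begin{proof}
We may assume that $\tau=j$ is an integer and that $\delta<1$ is rational. Take $\kappa$ from \eqref{res} with $s=2b$, and an integer $\beta\ge2/\kappa$. Let $\Lambda$ be the least dyadic number $\ge\max(\Lambda_0,|j|)$. We decompose $f$ according to the spectrum of $A_\e$.

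In the region $|A_\e-j|\ge\Lambda$ we have $A_\e\le2|A_\e-j|$. For this part Proposition \ref{norms} gives
\[
\|\langle\Delta+j\rangle^bf\|\lesssim\|f\|_{H^{2b}}+\Lambda^b\|f\|\lesssim\|\langle A_\e-j\rangle^bf\| .
\]

There remain $O(1+\log\Lambda)$ pieces, on which $A_\e\le2\Lambda$ and $\langle A_\e-j\rangle\sim\mu$ for some $\mu\ge1$. Let $f$ be such a piece, with $\|f\|=1$. Set
\[
\e'=\max(\e,\Lambda^{-\beta}),\qquad g=A_{\e'}^{-1}A_\e f\in H^2 .
\]
By \eqref{res}, $\|g-f\|_{H^{2b}}\lesssim\Lambda^{-1}$. Therefore $\|g\|\lesssim1$, and $(A_{\e'}-j)g=(A_\e-j)f+j(f-g)$ has norm $O(\mu)$. Now take the scalar product of
\[
(-\Delta-j)g=(A_{\e'}-j)g-(C_{\e'}+K)g+\xi_{\e'}g
\]
with $\operatorname{sgn}(-\Delta-j)g$. Lemma \ref{matrix} and $C_{\e'}\lesssim1+\log\Lambda$ give
\[
\|D^{1/2}g\|^2\le C(\mu+\Lambda^\delta)+\tfrac12\|D^{1/2}g\|^2 .
\]
Hence $\|\langle\Delta+j\rangle^bg\|\lesssim\|D^{1/2}g\|^{2b}\|g\|^{1-2b}\lesssim\mu^b\Lambda^{\delta/2}$. Since $\|\langle\Delta+j\rangle^b(f-g)\|\lesssim1$, the same bound holds for $f$. We conclude by summing the pieces.
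\end{proof}

Define the Bourgain norm associated with $A$ by
\[
\|w\|_{X^b}^2=\int_\R\|\langle A-\tau\rangle^b\hat w(\tau)\|^2d\tau .
\]

\begin{prop}\label{emb}
Let $2\le m<\infty$, $\frac12-\frac1m\le b<\frac12$ and $\delta>0$. If $\hat w$ is supported in $|\tau|\le2\Lambda$, then
\[
\|w\|_{L^m(\R\times\T^2)}\lesssim\Lambda^{(1-\frac2m-b)_++\delta}\|w\|_{X^b}.
\]
\end{prop}

\begin{proof}
By Proposition \ref{key} we may replace $X^b$ by the space $X_0^b$ with weight $\langle\tau-|k|^2\rangle^b$. Write $w=w_1+w_2$, where $w_1$ contains the frequencies $|k|^2\le4\Lambda$.

Split $w_1$ into pieces $w_\mu$ with $\langle\tau-|k|^2\rangle\sim\mu\lesssim\Lambda$. Bourgain's estimate \cite{Bo} reads $\|e^{it\Delta}f\|_{L^4([0,1]\times\T^2)}\lesssim\|f\|_{H^\delta}$. By the usual transference and by Cauchy--Schwarz, respectively,
\[
\|w_\mu\|_{L^4}\lesssim\Lambda^\delta\mu^{1/2}\|w_\mu\|_{L^2},\qquad\|w_\mu\|_{L^\infty}\lesssim\Lambda^{1/2}\mu^{1/2}\|w_\mu\|_{L^2}.
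\]
H\"older's inequality then bounds $\|w_\mu\|_{L^m}/\|w_\mu\|_{L^2}$ by $C\Lambda^\delta\mu^{1-2/m}$ if $m\le4$, and by $C\Lambda^{1/2-2/m+\delta}\mu^{1/2}$ if $m\ge4$. Summing in $\mu$ gives the claim for $w_1$.

For $w_2$ we have $\|w_2\|_{L^2H^{2b}}\lesssim\|w\|_{X_0^b}$. Bernstein's inequality in time and the embedding $H^{1-2/m}\subset L^m$ give
\[
\|w_2\|_{L^m}\lesssim\Lambda^{\frac12-\frac1m}\|w_2\|_{L^2L^m}\lesssim\Lambda^{1-\frac2m-b}\|w\|_{X_0^b}.\qedhere
\]
\end{proof}

\begin{prop}\label{str}
Let $4\le m<\infty$, $\delta>0$ and $f=\one_{A\le\Lambda}f$. Then
\begin{align}
\|e^{-itA}f\|_{L^m([0,1];L^m)}&\lesssim\Lambda^{\frac12-\frac2m+\delta}\|f\|,\label{S1}\\
\|e^{-itA}f\|_{L^m([0,1];L^\infty)}&\lesssim\Lambda^{\frac12-\frac1m+\delta}\|f\|.\label{S2}
\end{align}
\end{prop}

\begin{proof}
Let $w=\psi(t)e^{-itA}f$, where $\psi$ is a Schwartz function with $|\psi|\ge1$ on $[0,1]$ and $\hat\psi$ supported in $[-1,1]$. Then $\|w\|_{X^b}\lesssim\|f\|$, and \eqref{S1} follows from Proposition \ref{emb} with $b$ close to $\frac12$.

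For \eqref{S2}, let $P$ be a smooth projector on $|k|\lesssim R=\Lambda^4$. By Proposition \ref{norms},
\[
\|(1-P)w(t)\|_{L^\infty}\lesssim R^{-1/4}\|Aw(t)\|\le|\psi(t)|\,\|f\| .
\]
Split $Pw=w_1+w_2$ as in the previous proof. Bernstein's inequalities give
\[
\|w_1\|_{L^mL^\infty}\lesssim\Lambda^{1/m}\|w_1\|_{L^m},\qquad\|w_2\|_{L^mL^\infty}\lesssim\Lambda^{\frac12-\frac1m}R^{1-2b}\|w_2\|_{L^2H^{2b}} .
\]
The norms on the right were estimated in that proof. It remains to take $b$ close to $\frac12$.
\end{proof}

Theorem \ref{thm3} follows from \eqref{S1} and Proposition \ref{norms} by dyadic summation.

\section{Local a priori bounds}
For $m>2p$ we use the exponents
\[
r=\frac mp>2,\qquad b=\frac1r<\frac12,\qquad q=\frac2{1-b}\in(2,4).
\]
They satisfy $\frac1r+\frac2q=1$ and $\frac1{q'}=\frac1r+\frac1q$. Proposition \ref{emb} and duality give, for every $\delta>0$,
\begin{equation}\label{Xq}
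\|S_\Lambda w\|_{L^q}\lesssim\Lambda^\delta\|S_\Lambda w\|_{X^b},\qquad\|S_\Lambda G\|_{X^{-b}}\lesssim\Lambda^\delta\|S_\Lambda G\|_{L^{q'}},
\end{equation}
and likewise for $S_\Lambda^-$.

The loss $\Lambda^\delta$ falls on the highest frequency, so a direct contraction argument is not available. In the next proof we recover it from two facts: a real potential preserves the mass, and the term in $\bar w$ is non-resonant.

\begin{prop}\label{stab}
Let $m>2p$ and $\alpha>0$. There is $\rho>0$ with the following property. Let $J=[t_0,t_1]$ with $|J|\le1$, and let $u_1,u_2\in C(J;L^2)$ solve the equation in \eqref{eq}, with $\|\one_Ju_j\|_{\alpha,m}\le\rho$. Then
\[
\sup_{t\in J}\|u_1(t)-u_2(t)\|\le2\|u_1(t_0)-u_2(t_0)\| .
\]
\end{prop}

\begin{proof}
We may assume $\alpha<1$. Let $w=u_1-u_2$, and write $\one_J(F(u_1)-F(u_2))=\one_J(aw+c\bar w)$. Here $a$ and $c$ are the averages of $\frac{p+2}2|z|^p$ and $\frac p2|z|^{p-2}z^2$ over the segment from $\one_Ju_2$ to $\one_Ju_1$. Thus $a$ is real, and \eqref{B1} gives $\|a\|_{\alpha,r}+\|c\|_{\alpha,r}\lesssim\rho^p$.

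Keeping $a$ and $c$ fixed, we shorten $J$ so that $M=\sup_J\|w\|$ is attained at $t_1$; we may assume $t_1>t_0$. Let $W=\one_Jw\in L^q$ and $G=aW+c\overline W\in L^{q'}$. Then
\begin{equation}\label{ft}
(\tau-A)\hat W=\hat G+ie^{it_0\tau}w(t_0)-ie^{it_1\tau}w(t_1).
\end{equation}
Fix $\theta>0$ with $2\theta<\alpha$ and $3\theta\le\frac12-b$, and let $\delta=\theta(1-2b)/2$.

In the region $|\tau-A|\le\Lambda^\theta$ we use $\|W\|_{L^2}\le M$. Elsewhere we divide \eqref{ft} by $\tau-A$. Since $\int\langle\tau\rangle^{2b-2}d\tau<\infty$, we obtain
\[
\|S_\Lambda W\|_{X^b}\lesssim\Lambda^{\theta b}M+\Lambda^{-\theta(1-2b)}\|S_\Lambda G\|_{X^{-b}} .
\]
By \eqref{Xq} and \eqref{B2},
\[
\|W\|_{-\theta,q}\lesssim M+\|G\|_{-\theta,q'}\lesssim M+\rho^p\|W\|_{-\theta,q}.
\]
For small $\rho$ it follows that $\|W\|_{-\theta,q}+\|G\|_{-\theta,q'}\lesssim M$.

For negative $\tau$ we have $|\tau-A|\ge|\tau|$. So \eqref{ft} and \eqref{Xq} give the better bound
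\[
\|S_\Lambda^-W\|_{L^q}\lesssim\big(\Lambda^{2b-1+2\delta+\theta}+\Lambda^{b-\frac12+\delta}\big)M\lesssim\Lambda^{-2\theta}M .
\]
Put $W^-=\sum_{\Lambda\ge2}S_\Lambda^-W$ and $W^+=W-W^-$. Then $\|W^-\|_{2\theta,q}+\|W^+\|_{-\theta,q}\lesssim M$. The time frequencies of $W^+$ lie in $[-2,\infty)$, so only frequencies $O(\Lambda)$ of $W^+$ contribute to $S_\Lambda((W^+)^2)$. Hence $\|(W^+)^2\|_{-2\theta,q/2}\lesssim M^2$. Applying \eqref{B2} to $W^2-(W^+)^2=W^-(W+W^+)$, we conclude that
\[
\|W^2\|_{-2\theta,q/2}\lesssim M^2 .
\]

Finally we have the mass identity
\[
\|w(t_1)\|^2-\|w(t_0)\|^2=2\im\iint G\overline W=2\im\iint c\,\overline W^2 .
\]
To justify it, convolve the equation for $W$ in time with an even approximate identity $\varphi_n$, pair with $\varphi_n*W$ and take imaginary parts. One passes to the limit using $W\in L^q$, $G\in L^{q'}$ and $(\varphi_n*\varphi_n*W)(t_j)\to\frac12w(t_j)$ in $L^2$.

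Since $2\theta<\alpha$, the last integral is $O(\|c\|_{\alpha,r}\|W^2\|_{-2\theta,q/2})$. Thus $M^2\le\|w(t_0)\|^2+C\rho^pM^2$, which proves the claim for small $\rho$.
\end{proof}

Set $\Theta_h(f)=\|(e^{-ihA}-1)f\|$. By the spectral theorem, for $0<s<2$,
\begin{equation}\label{mod}
\int_0^\infty\Theta_h(f)^2\frac{dh}{h^{1+s}}=c_s\|f\|_{\cH^s}^2,\qquad
\|\one_{A>\Lambda}f\|_{\cH^s}^2\lesssim\int_0^{1/\Lambda}\Theta_h(f)^2\frac{dh}{h^{1+s}} .
\end{equation}
Given $s\in(1-\frac2p,2)$, put $s_0=s$ if $s<1$, and $s_0=1-\frac1{2p}$ if $s\ge1$.

\begin{prop}\label{local}
Let $1-\frac2p<s<2$. There are $m>2p$ and $\nu>s/2$ with the following property. For every $R>0$ there are $T\in(0,1]$ and $C_R$ such that every smooth solution with $\|u_0\|_{H^{s_0}}\le R$ satisfies
\begin{gather}
\|u\|_{L^\infty([0,T];H^{s_0})}+\|u\|_{L^m([0,T]\times\T^2)}\le C_R,\label{La}\\
\Theta_h(u(t))\le2\Theta_h(u_0)+C_R\min(h,1)^\nu\qquad(0\le t\le T,\ h>0).\label{Lb}
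\end{gather}
\end{prop}

\begin{proof}
Let $\sigma=s_0/2$. As $m\downarrow2p$, we have $b\uparrow\frac12$ and $1-\frac2m-b\to\frac12-\frac1p<\sigma$. We can therefore fix $m$ and then $\theta>0$ such that
\[
b\ge\tfrac12-\tfrac1m,\qquad\sigma-2\theta>1-\tfrac2m-b>0,\qquad2\theta<\tfrac12-b .
\]
Put $\sigma_1=\sigma-\theta$ and $\delta=\theta(1-2b)/4$.

For $T\in[0,1]$, let $\tilde u$ be equal to $u$ on $[0,T]$, continued by the linear flow outside this interval. Let $U=\psi\tilde u$, where $\psi\in C_c^\infty(\R)$ equals $1$ on $[-1,2]$. Then
\begin{equation}\label{ext}
(i\partial_t-A)U=\one_{[0,T]}F(U)+i\psi'\tilde u .
\end{equation}
Define
\[
M=\sup_{[0,T]}\|u\|_{\cH^{s_0}},\qquad\cN=\sup_\Lambda\Lambda^{\sigma_1}\|S_\Lambda U\|_{X^b}.
\]
The norm defining $\cN$ is dominated by that of $H^1_tL^2\cap L^2_tD(A)$. Since $u$ is smooth, $\cN$ is therefore continuous in $T$. At $T=0$ we have $\cN\lesssim R$.

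By Proposition \ref{emb}, $\|U\|_{\sigma_1-\delta,q}+\|U\|_{2\alpha,m}\lesssim\cN$ for some $\alpha\in(0,\frac1{2m})$. Then \eqref{B1} and H\"older's inequality give
\begin{equation}\label{FU}
\|F(U)\|_{\sigma_1-\delta,q'}\lesssim\|U\|_{L^m}^p\|U\|_{\sigma_1-\delta,q}\lesssim\cN^{p+1}.
\end{equation}
As $\sigma_1<\frac12<\frac1{q'}$, we may apply \eqref{B3} to $F(U)$.

\smallskip
\noindent\emph{First step: bound for $\cN$.}
On the support of $S_\Lambda$, the inequality $|\tau-A|\le\Lambda^\theta$ forces $A\gtrsim\Lambda$. This region thus contributes $O(\Lambda^{\theta b-\sigma}M)$ to $\|S_\Lambda U\|_{X^b}$. Elsewhere we divide \eqref{ext} by $\tau-A$. The function $\psi'\tilde u$ is a sum of two smoothly truncated linear solutions, so $\|S_\Lambda(\psi'\tilde u)\|_{L^2}\lesssim\Lambda^{-\sigma}M$. By \eqref{Xq},
\[
\|S_\Lambda U\|_{X^b}\lesssim\Lambda^{\theta b-\sigma}M+\Lambda^{-3\delta}\|S_\Lambda(\one_{[0,T]}F(U))\|_{L^{q'}} .
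\]
With \eqref{B3} and \eqref{FU} this yields
\begin{equation}\label{N}
\cN\lesssim M+T^{2\delta}\cN^{p+1}.
\end{equation}

\noindent\emph{Second step: the Duhamel term on a short interval.}
Let $J=[t,t+h]\subset[0,T]$ and $\|f\|=1$, and set $z(t')=\one_J(t')e^{-i(t'-t-h)A}f$. We have $\|z\|_{X^b}\sim\|\one_J\|_{H^b}\lesssim h^{\frac12-b}$, hence $\|z\|_{-\delta,q}\lesssim h^{\frac12-b}$. Therefore
\[
|\langle u(t+h)-e^{-ihA}u(t),f\rangle|=\Big|\iint\one_JF(U)\bar z\Big|\lesssim\|\one_JF(U)\|_{2\delta,q'}\|z\|_{-\delta,q}.
\]
By \eqref{B3} and \eqref{FU}, with $\gamma=\frac12-b-\theta-3\delta>0$,
\begin{equation}\label{duh}
\|u(t+h)-e^{-ihA}u(t)\|\lesssim h^{\sigma+\gamma}\cN^{p+1}.
\end{equation}

\noindent\emph{Third step: bound for $M$.}
Assume that $T^\alpha\cN$ is small, and let $h\le T/2$. By \eqref{B3}, Proposition \ref{stab} applies to the two solutions $u^h$ and $u$ on $[0,T-h]$. It gives $\|u(t+h)-u(t)\|\le2\|u(h)-u_0\|$ there. By \eqref{duh}, both $\Theta_h(u(t))$ and $\Theta_h(u(t+h))$ differ from $\|u(t+h)-u(t)\|$ by $O(h^{\sigma+\gamma}\cN^{p+1})$. Hence, for all $t\in[0,T]$,
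\begin{equation}\label{th}
\Theta_h(u(t))\le2\Theta_h(u_0)+C\min(h,T)^{\sigma+\gamma}\cN^{p+1}.
\end{equation}
For $h>T/2$, \eqref{th} follows directly from \eqref{duh} on $[0,t]$. Now \eqref{mod} gives $M\lesssim R+T^\gamma\cN^{p+1}$.

Combining this with \eqref{N}, a continuity argument gives $\cN+M\lesssim R$ for some $T=T(R)>0$. This proves \eqref{La}. If $s<1$, it also proves \eqref{Lb} with $\nu=\sigma+\gamma$. If $s\ge1$, then $H^{s_0}\subset L^{2p+2}$, so $F(u)$ is bounded in $L^2$. The right side of \eqref{duh} can then be replaced by $C_Rh$, and the third step gives \eqref{Lb} with $\nu=1$.
\end{proof}

\section{Global a priori bounds}
We start with the identity behind the almost conservation law.

\begin{lemma}\label{id}
For a smooth solution and $h>0$, set
\[
\mathcal E_h(t)=-\frac1h\im\langle u(t+h),u(t)\rangle-\frac p{(p+2)h}\int_t^{t+h}\!\!\int_{\T^2}|u|^{p+2}.
\]
Then
\[
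|\mathcal E_h'(t)|\lesssim\frac1h\int_{\T^2}(|u|+|u^h|)^{p-1}|u^h-u|^3 .
\]
\end{lemma}

\begin{proof}
Since $A$ is self-adjoint, $\frac d{dt}\langle u^h,u\rangle=-i\int(|u^h|^p-|u|^p)u^h\bar u$. Write $X=|u|$ and $X_h=|u^h|$, so that $2\re(u^h\bar u)=X^2+X_h^2-|u^h-u|^2$. Then
\[
h\mathcal E_h'=\int_{\T^2}\Big(\Psi(X,X_h)-\tfrac12(X_h^p-X^p)|u^h-u|^2\Big),
\]
where
\[
\Psi(x,y)=\tfrac12(y^p-x^p)(x^2+y^2)-\tfrac p{p+2}(y^{p+2}-x^{p+2}).
\]
The function $\Psi$ is homogeneous of degree $p+2$, antisymmetric, and smooth for $x,y>0$. Moreover $\partial_y\Psi(x,x)=0$. So it vanishes to third order on the diagonal, and $|\Psi(x,y)|\lesssim(x+y)^{p-1}|y-x|^3$. The remaining term obeys the required bound by the mean value theorem.
\end{proof}

\begin{prop}\label{global}
Let $1-\frac2{3p}<s<1$, $a>\frac{2(1-s)}{2-3p(1-s)}$ and $R>0$. Every smooth solution with $\|u_0\|_{H^s}\le R$ satisfies $\|u(t)\|_{H^s}\le C\langle t\rangle^a$ for $t\ge0$, with $C$ independent of $\e$ and $u$.
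\end{prop}

\begin{proof}
In this proof constants may depend on $R$. Since $p\ge2$, we have $s>\frac23$ and $H^s\subset L^{2p+2}$. Fix $T>0$, a small $\delta>0$, and a large $\Lambda$ to be chosen. Define
\begin{gather*}
Q_h(f)=\Big\langle\frac{\sin hA}hf,f\Big\rangle+\frac2{p+2}\int_{\T^2}|f|^{p+2},\\
Q(f)=(1-s)\Lambda^{1-s}\int_0^{1/\Lambda}Q_h(f)\,h^{-s}dh .
\end{gather*}
Thus $Q$ is an average of the $Q_h$ with respect to a probability measure. Because $y^{-1-s}$ is strictly decreasing, $\int_0^xy^{-1-s}\sin y\,dy\sim\min(x^{1-s},1)$ for $x>0$. Hence
\begin{equation}\label{coer}
Q(f)\sim\big\langle\min(A,\Lambda^{1-s}A^s)f,f\big\rangle+\int_{\T^2}|f|^{p+2}\gtrsim\|f\|_{H^s}^2 .
\end{equation}
We have $Q(u_0)\le E/2$, where $E=C_0\Lambda^{1-s}$ and $C_0=C_0(R)\ge1$. The assumption on $s$ means that
\begin{equation}\label{kap}
E^{3p/4}\Lambda^{-1/2}\lesssim\Lambda^{-\kappa},\qquad\kappa:=\tfrac12-\tfrac{3p}4(1-s)>0 .
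\end{equation}
Let $T_*\le T$ be maximal such that $Q(u(t))\le E$ on $[0,T_*]$. We shall prove that $Q(u(T_*))<E$, which forces $T_*=T$. Below, all times lie in $[0,T_*]$. Put
\[
\ell=E^{-p/2}\Lambda^{-3p\delta}\in[\Lambda^{-1},1].
\]

\noindent\emph{First step: for every interval $J$ with $|J|\le\ell$,}
\begin{equation}\label{Linf}
\|u\|_{L^p(J;L^\infty)}\le1,\qquad\|u\|_{L^{3p}(J;L^\infty)}\lesssim\ell^{\frac1{3p}}\Lambda^{2\delta}E^{1/2}.
\end{equation}
By \eqref{coer} and Proposition \ref{norms}, $\|\one_{A\le\Lambda}u\|_{L^\infty}\lesssim\Lambda^\delta E^{1/2}$. For $L\ge\Lambda$, let $\Pi_L=\one_{L<A\le2L}$ and $e_L=E^{1/2}\Lambda^{(s-1)/2}L^{-s/2}$. Then $\|\Pi_Lu\|\lesssim e_L$. We claim that
\begin{equation}\label{PF}
\|\Pi_LF(u)\|\lesssim\Lambda^\delta e_L\|u\|_{L^\infty}^p .
\end{equation}
Indeed, splitting $u$ at $A=\Lambda$ and using Proposition \ref{norms}, we get
\[
\|u(\cdot+y)-u\|\lesssim E^{1/2}\big(|y|^{1-2\delta}+\Lambda^{(s-1)/2}|y|^s\big).
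\]
The same holds for $F(u)$, with an additional factor $\|u\|_{L^\infty}^p$. So the spatial Littlewood--Paley pieces of $F(u)$ satisfy
\[
\|P_NF(u)\|\lesssim\|u\|_{L^\infty}^pE^{1/2}\big(N^{2\delta-1}+\Lambda^{(s-1)/2}N^{-s}\big).
\]
Proposition \ref{norms} also gives $\|\Pi_Lg\|\lesssim\min(1,NL^{-1/2})^{1-\delta}\|g\|$ for $g=P_NF(u)$. Summing in $N$ and using $L\ge\Lambda$ proves \eqref{PF}.

Let $\eta=\|u\|_{L^p(J;L^\infty)}^p$. We apply \eqref{S2} with $m=3p$ to Duhamel's formula for $\Pi_Lu$. Since $\frac s2>\frac12-\frac1{3p}+\delta$, the sum over $L$ converges, and
\begin{align*}
\|u\|_{L^{3p}(J;L^\infty)}&\lesssim\ell^{\frac1{3p}}\Lambda^\delta E^{1/2}+(1+\eta)\Lambda^\delta\sum_{L\ge\Lambda}L^{\frac12-\frac1{3p}+\delta}e_L\\
&\lesssim(1+\eta)\,\ell^{\frac1{3p}}\Lambda^{2\delta}E^{1/2}.
\end{align*}
By H\"older's inequality in time, $\eta\lesssim\Lambda^{-p\delta}(1+\eta)^p$. For large $\Lambda$, continuity in the length of $J$ gives $\eta\le1$, and \eqref{Linf} follows.

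\smallskip
\noindent\emph{Second step: time differences.}
Fix $0<h\le1/\Lambda$, and set
\[
d=E^{1/2}\Lambda^{-1/2}(h\Lambda)^{s/2},\qquad\Phi=E^{(p+1)/2}.
\]
By \eqref{coer}, $\|F(u)\|\lesssim\Phi$, and $\Theta_{h'}(u)\lesssim d$ for $|h'|\le h$. By \eqref{kap}, $h\Phi\lesssim d$. Duhamel's formula therefore gives
\begin{equation}\label{diff}
\|u(t)-u(t')\|\lesssim d\qquad(|t-t'|\le h).
\end{equation}
Let $J\subset[0,T_*-h]$ with $|J|\le\ell$. By \eqref{Linf} and \eqref{diff}, $\|F(u^h)-F(u)\|_{L^1(J;L^2)}\lesssim d$. So \eqref{S1} bounds $\one_{A\le h^{-6}}(u^h-u)$ in $L^4(J\times\T^2)$ by $Ch^{-6\delta}d$. For the remaining part we use $\cH^{1/2}\subset L^4$ and $s>\frac23$, which give $\|\one_{A>h^{-6}}u\|_{L^4}\lesssim h^{1/2}E^{1/2}\le d$. Hence
\begin{equation}\label{L4}
\|u^h-u\|_{L^4(J\times\T^2)}\lesssim h^{-6\delta}d .
\end{equation}

\noindent\emph{Third step: the variation of $\mathcal E_h$.}
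By \eqref{coer} and \eqref{Linf}, on any interval $J$ with $|J|\le\ell$,
\[
\int_J\int_{\T^2}|u|^{4p-4}\lesssim E\int_J\|u\|_{L^\infty}^{3p-6}\lesssim E\,\ell\,(\Lambda^{2\delta}E^{1/2})^{3p-6}\le\Lambda^{3p\delta}E^{p-2}.
\]
Lemma \ref{id}, H\"older's inequality and \eqref{L4} now give, for $J\subset[0,T_*-h]$,
\[
\int_J|\mathcal E_h'|\lesssim h^{-1-18\delta}d^3\Lambda^{p\delta}E^{\frac{p-2}4}
=E^{1+\frac p4}\Lambda^{-\frac12+(18+p)\delta}(h\Lambda)^{\frac{3s}2-1-18\delta}.
\]
The last factor is at most $1$ when $\delta$ is small. Summing over at most $1+T/\ell$ intervals and using \eqref{kap}, we obtain, if $T_*\ge h$,
\begin{equation}\label{var}
|\mathcal E_h(T_*-h)-\mathcal E_h(0)|\lesssim(1+T)E\Lambda^{-\kappa+(18+4p)\delta}.
\end{equation}

\noindent\emph{Fourth step: comparison of $\mathcal E_h$ with $Q_h$.}
We have $\|\sin(hA)u\|\le\Theta_h(u)\lesssim d$. So the time derivative of the quadratic part of $Q_h(u)$ is $O(\Phi d/h)$. By \eqref{diff}, $\int|u|^{p+2}$ varies by $O(\Phi d)$ on an interval of length $h$. Thus
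\begin{equation}\label{c1}
|Q_h(u(t))-Q_h(u(t'))|\lesssim\Phi d\qquad(|t-t'|\le h).
\end{equation}
By Duhamel's formula,
\begin{multline*}
-\im\langle u(t+h),u(t)\rangle=\langle\sin(hA)u(t),u(t)\rangle\\
+\re\int_0^h\langle F(u(t+h')),e^{i(h-h')A}u(t)\rangle\,dh' .
\end{multline*}
In the integrand, replacing $e^{i(h-h')A}u(t)$ by $u(t+h')$ costs $O(\Phi d)$. Since $1-\frac p{p+2}=\frac2{p+2}$, we get
\begin{equation}\label{c2}
|\mathcal E_h(t)-Q_h(u(t))|\lesssim\Phi d\qquad(0\le t\le T_*-h).
\end{equation}

By \eqref{kap}, $\Phi d\lesssim E\Lambda^{-\kappa}$. We combine \eqref{var}, \eqref{c1} and \eqref{c2}; if $T_*<h$, \eqref{c1} alone suffices. Averaging in $h$, we find
\[
Q(u(T_*))\le\tfrac12E+C(1+T)E\Lambda^{-\kappa+(18+4p)\delta}.
\]
This is less than $E$ if $\Lambda^{\kappa-(18+4p)\delta}$ is a large multiple of $1+T$. With this choice $\|u(T)\|_{H^s}\lesssim\Lambda^{(1-s)/2}$. Since $\frac{1-s}{2\kappa}=\frac{2(1-s)}{2-3p(1-s)}$, the proposition follows by taking $\delta$ small.
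\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}
Equation \eqref{eq} is invariant under $u(t)\mapsto\bar u(-t)$, so we only consider positive times.

\smallskip
\noindent\emph{Uniqueness.}
Let $u$ be an $H^s$ solution on a compact interval $J$. Since $\frac43(p+1)\le2p$, we have $F(u)\in L^{4/3}(J\times\T^2)\subset L^{4/3}(J;H^{-1/2})$. By Duhamel's formula, $u\in C^{1/4}(J;H^{-1/2})$. Interpolating with $C(J;H^{s_0})$ shows that $u$ is H\"older continuous with values in $L^2$. Thus $\|\one_Ju\|_{\alpha,2}<\infty$ for some $\alpha>0$.

Interpolating with $u\in L^m$, we get $\|\one_Ju\|_{\alpha',m'}<\infty$ for some $\alpha'>0$ and $m'>2p$. By \eqref{B3}, the hypothesis of Proposition \ref{stab} holds on all short subintervals of $J$, after decreasing $\alpha'$. Uniqueness follows.

\smallskip
\noindent\emph{A compactness statement.}
Let $\e_n\to\e$ in $[0,1)$. Let $u_n$ be $H^s$ solutions for $A_n=A_{\e_n}$ on $[0,T]$ which satisfy \eqref{La} and \eqref{Lb} with fixed constants. Put $v_n=e^{Y_{\e_n}}u_n$, and assume that $v_n(0)\to e^{Y_\e}u_0$ in $H^s$. We claim that $v_n\to e^{Y_\e}u$ in $C([0,T];H^s)$, where $u$ is an $H^s$ solution of \eqref{eq} that satisfies \eqref{La} and \eqref{Lb}.

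Fix $s<s'<2$. The set $\{v_n(0)\}$ is relatively compact in $H^s$, so it is arbitrarily close in $H^s$ to bounded subsets of $H^{s'}$. Proposition \ref{norms}, \eqref{mod} and the bound $\Theta_h(g)\lesssim h^{s'/2}\|g\|_{\cH^{s'}}$ then give
\[
\lim_{\Lambda\to\infty}\sup_n\int_0^{1/\Lambda}\Theta_h(u_n(0))^2h^{-1-s}dh=0,
\]
where $\Theta_h$ refers to $A_n$. By \eqref{Lb}, \eqref{mod} and $\nu>s/2$, the functions $e^{Y_{\e_n}}\one_{A_n>\Lambda}u_n(t)$ tend to $0$ in $H^s$ as $\Lambda\to\infty$, uniformly in $n$ and $t$. For fixed $\Lambda$, the functions $e^{Y_{\e_n}}\one_{A_n\le\Lambda}u_n(t)$ are bounded in $H^{s'}$. So all the $v_n(t)$ lie in one compact subset of $H^s$.

As in the uniqueness proof, the $v_n$ are uniformly H\"older continuous in $L^2$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence converging in $C([0,T];H^s)$. Call the limit $e^{Y_\e}u$.

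Along this subsequence, \eqref{La} gives $u_n\to u$ in $L^{2p}([0,T]\times\T^2)$, so $F(u_n)\to F(u)$ in $L^{4/3}$. Moreover $A_n^{-1}\to A_\e^{-1}$ in norm: this is \eqref{res} if $\e=0$, and it is clear if $\e>0$. Hence $e^{-itA_n}\to e^{-itA_\e}$ strongly on $L^2$. By uniform boundedness and density, the same holds on $H^{-1/2}$. So Duhamel's formula, \eqref{La} and \eqref{Lb} pass to the limit. By uniqueness the whole sequence converges.

\smallskip
\noindent\emph{Proof of Theorem \ref{thm2}.}
Let $\|u_0\|_{H^{s_0}}<R$. Choose positive $\e_n\to\e$ and smooth data $u_{0,n}$ with $e^{Y_{\e_n}}u_{0,n}\to e^{Y_\e}u_0$ in $H^s$. Then $u_{0,n}\to u_0$ in $H^{s_0}$. Proposition \ref{local} and the compactness statement give an $H^s$ solution on $[0,T(R)]$ which satisfies \eqref{La} and \eqref{Lb}. Together with uniqueness this proves (i). It also shows that a maximal solution can cease to exist only if its $H^{s_0}$ norm blows up.

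We now know that all $H^s$ solutions with $\|u_0\|_{H^{s_0}}<R$ satisfy \eqref{La} and \eqref{Lb}. A second application of the compactness statement proves (ii) on $[0,T(R)]$. For a general $J$, which we may assume contains $0$, we iterate with $R>\sup_J\|u\|_{H^{s_0}}$.

If $s>1-\frac2{3p}$, then $1-\frac2{3p}<s_0<1$. By (ii), the bound of Proposition \ref{global} in $H^{s_0}$ passes from smooth solutions to $u$. This rules out blow-up and proves (iii).\qed

\smallskip
\noindent\emph{Proof of Theorem \ref{thm1}.}
For $s<1$, the multipliers $e^{\pm Y_\e}$ converge to $e^{\pm Y}$ in operator norm on $H^s$. So Theorem \ref{thm2} applies to any sequence $\e_n\to0$ with $u_{0,n}=u_0$. It shows that $e^{-i(C_\e+K)t}u_\e(-t)$ converges in $H^s$, locally uniformly on the maximal interval of existence of the limit. That interval is $\R$ when $s>1-\frac2{3p}$. It remains to reverse time and remove the fixed phase involving $K$.\qed

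\end{document}
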